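# Roelcke precompact groups need not be of type I

Claude

*Autonomous unpublished manuscript*

**Abstract.** We construct a Roelcke precompact Polish group that is not of type I. Every injective von Neumann algebra with separable predual is the commutant of one of its unitary representations, and its irreducible representations cannot be classified by countable structures. The group belongs to a family of nonsingular wreath products, whose representations we determine in terms of the fibre group. In particular, we classify the unitary representations of the group of nonsingular transformations and of the isometry groups of the spaces $L^p$. We also show that Hilbert-representability of dynamical systems does not pass to factors, even for $\mathbb Z$. This answers questions of Glasner, Megrelishvili and Weiss.

## 1. Introduction

Throughout, *representation* means strongly continuous unitary representation on a separable complex Hilbert space. A group is *of type I* if all its representations generate von Neumann algebras of type I.

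A topological group $G$ is *Roelcke precompact* if for every identity neighbourhood $U$ there is a finite set $F$ with $G=UFU$. We write
$$\mathrm{UC}(G)\supseteq \mathrm{WAP}(G)\supseteq \mathrm{Hilb}(G)$$
for the bounded left and right uniformly continuous functions, the weakly almost periodic functions, and the uniform closure of the matrix coefficients of representations.

Following Uspenskij's work on the unitary group [Us], Glasner [Gl] proved that $\mathrm{Aut}(\mu)$ is Roelcke precompact, that its three algebras coincide, and that it is totally minimal. These are properties of compact groups. A basic problem is how much of the harmonic analysis of compact groups extends to Roelcke precompact groups.

### Previous results

* Kirillov and Olshanski classified the representations of $U(\ell^2)$, and Neretin described the irreducible representations of $\mathrm{Aut}(\mu)$; see [Ne].
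* Tsankov [Ts] classified the representations of all *non-archimedean* Roelcke precompact Polish groups. These groups have countably many irreducible representations, and every representation is a direct sum of them. In particular they are of type I. For extensions in other directions, see [CH] and [BJJ].
* Ibarlucía [I2] proved that every Roelcke precompact Polish group has property (T). He points out that no classification of representations is available in this generality.
* Ben Yaacov, Ibarlucía and Tsankov [BIT] proved that, in the non-archimedean case, every factor of the Hilbert compactification is Hilbert-representable.

To my knowledge, no Roelcke precompact group was known to fail to be of type I.

### New results

The main theorem shows that Tsankov's classification has no analogue for general Roelcke precompact groups, even for those with all the properties that Glasner established for $\mathrm{Aut}(\mu)$.

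**Theorem A.** *There is a Polish group $G$ with the following properties.*

1. *$G$ is Roelcke precompact, extremely amenable and totally minimal, and $\mathrm{UC}(G)=\mathrm{WAP}(G)=\mathrm{Hilb}(G)$.*
2. *$G$ is not of type I. A von Neumann algebra with separable predual is isomorphic to the commutant of a representation of $G$ if and only if it is injective. In particular, $G$ has factor representations of types $\mathrm{II}_\infty$ and $\mathrm{III}_\lambda$, $0\le\lambda\le1$.*
3. *The irreducible representations of $G$ are not classifiable by countable structures up to unitary equivalence.*

The group comes from applying the following construction twice. Let $X=[0,1)$ with Lebesgue measure $\mu$, and let $\mathrm{Aut}^*(\mu)$ be the group of nonsingular automorphisms of $X$. Write $T'$ for the Radon–Nikodym derivative, so that $\mu(TA)=\int_A T'\,d\mu$. For a Polish group $L$ and a **nontrivial** continuous homomorphism $\Delta:L\to\mathbb R_{>0}$, put
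$$W(L,\Delta)=\{(T,c):\ T\in \mathrm{Aut}^*(\mu),\ c\in L^0(X,L),\ T'=\Delta\circ c\},$$
with product $(S,d)(T,c)=(ST,(d\circ T)\,c)$.

Let $L\wr S_n=L^n\rtimes S_n$, where $S_n$ acts on tuples by $(s\cdot x)_i=x_{s^{-1}(i)}$. A representation $\sigma$ of $L\wr S_n$ on $\mathcal E$ gives a representation $\Pi_\sigma$ of $W(L,\Delta)$ on
$$H_\sigma=\{f\in L^2(X^n,\mathcal E): f(s\cdot x)=\sigma(s)f(x)\text{ for all }s\in S_n\}$$
by the formula
$$(\Pi_\sigma(T,c)f)(Tx_1,\dots,Tx_n)=\prod_i T'(x_i)^{-1/2}\ \sigma\big(c(x_1),\dots,c(x_n)\big)f(x).$$
For $n=0$ this is the trivial action on $\mathcal E$.

**Theorem B.** *Every representation of $W(L,\Delta)$ is equivalent to $\bigoplus_{n\ge0}\Pi_{\sigma_n}$, where $\sigma_n$ is a possibly zero representation of $L\wr S_n$. Summands with different $n$ are disjoint. For fixed $n$, the intertwiners from $\Pi_\sigma$ to $\Pi_\tau$ are exactly the intertwiners from $\sigma$ to $\tau$, acting pointwise.*

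We have $\mathrm{Aut}^*(\mu)=W(\mathbb R_{>0},\mathrm{id})$. By the Banach–Lamperti theorem, the linear isometry group of complex $L^p[0,1]$, for $1\le p<\infty$ and $p\ne2$, is $W(\mathbb T\times\mathbb R_{>0},\mathrm{pr}_2)$. In both cases $L\wr S_n$ is locally compact and virtually abelian. Theorem B and Mackey's description of the duals of such semidirect products give the following.

**Corollary.** *The groups $\mathrm{Aut}^*(\mu)$ and $\mathrm{Iso}(L^p)$ are of type I. The irreducible representations of $\mathrm{Aut}^*(\mu)$ are parametrized by the finitely supported functions from $\mathbb R$ to the set of Young diagrams. For $\mathrm{Iso}(L^p)$ with $p\neq2$, the same holds with $\mathbb Z\times\mathbb R$ in place of $\mathbb R$.*

The last theorem shows that the result of [BIT] also fails in general. A compact $G$-space is *Hilbert-representable* if it embeds equivariantly into a representation of $G$ carrying the weak topology. Whether this property passes to factors was asked in [Me, Question 7.6], [GM, Question 5.12.3] and [BIT], and for semigroup compactifications in [SS]. Glasner and Weiss [GW, §8] asked it for $\mathbb Z$. They also asked whether a metrizable recurrent-transitive Hilbert system can have no nontrivial Hilbert-representable factor at all.

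**Theorem C.** *For $G=\mathbb Z$ and for $G=\mathrm{Aut}(\mu)$, some metrizable Hilbert-representable $G$-space has a nontrivial factor $Y$ with no nontrivial Hilbert-representable factor. For $\mathbb Z$, the system $Y$ is recurrent-transitive. For $\mathrm{Aut}(\mu)$, it is a quotient of the semigroup of Markov operators.*

Sections 2–4 prove Theorem A. Section 5 proves Theorem B and uses only Section 2. Section 6 is independent of the others. It proves Theorem C and settles the remaining parts of [GW, Problem 8.1].

## 2. The groups $W(L,\Delta)$

Subsets of $X$ and maps on $X$ are measurable and are taken modulo null sets. Write $W=W(L,\Delta)$, and fix $t\in L$ with $\lambda:=\Delta(t)>1$.

The usual Polish topology of $\mathrm{Aut}^*(\mu)$ is convergence in measure of $T$ and $T'$. By Scheffé's lemma, the derivatives then converge in $L^1$. The action on $L^0(X,L)$ is jointly continuous, because the image measures along a convergent sequence are uniformly absolutely continuous. Thus $W$ is a closed subgroup of the Polish group $L^0(X,L)\rtimes\mathrm{Aut}^*(\mu)$. Its topology is convergence in measure of $x\mapsto(Tx,c(x))$.

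Each $\Pi_\sigma(T,c)$ is the product of a Koopman operator and a multiplication operator. Both depend strongly continuously on $(T,c)$, so $\Pi_\sigma$ is a representation.

For $C\subseteq X$, let $W_C$ be the subgroup of elements with $Tx=x$ and $c(x)=1$ outside $C$. Then
$$g_k\in W_{C_k},\quad \mu(C_k)\to0\qquad\Longrightarrow\qquad g_k\to1. \tag{1}$$

A *partial element* from $A$ onto $B$ is a pair $(T,c)$, where $T:A\to B$ is a nonsingular isomorphism, $c:A\to L$, and $T'=\Delta\circ c$. We call the values of $c$ its *labels*. Partial elements can be restricted, composed, inverted, and glued along disjoint domains and ranges.

A partial element is *plain* if $c\equiv 1$. We identify $\mathrm{Aut}(\mu)$ with the plain elements of $W$. If $\mu(B)=\Delta(l)\mu(A)$, the isomorphism theorem for Lebesgue spaces gives a partial element from $A$ onto $B$ with constant label $l$.

**Lemma 1.** *If $A$ and $B$ are non-null, then for every large $k$ there is a partial element from $A$ onto $B$ with labels in $\{t^k,t^{-k}\}$. Consequently, a partial element extends to an element of $W_C$ whenever its domain and range are subsets of $C$ with non-null complements in $C$.*

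*Proof.* Suppose $\lambda^{-k}<\mu(B)/\mu(A)<\lambda^k$. Split $A=A_+\sqcup A_-$ so that $\lambda^k\mu(A_+)+\lambda^{-k}\mu(A_-)=\mu(B)$, and use the label $t^{\pm k}$ on $A_\pm$. For the second assertion, apply the first to the two complements. ∎

For $n=1$, the representation $\Pi_\sigma$ is the usual cocycle representation on $L^2(X)\otimes\mathcal E$, and
$$\langle\Pi_\sigma(T,c)(1_A\otimes\xi),1_B\otimes\zeta\rangle=\int_{A\cap T^{-1}B}\Delta(c(x))^{1/2}\langle\sigma(c(x))\xi,\zeta\rangle\,dx. \tag{2}$$

**Lemma 2.** *Let $\sigma,\tau$ be representations of $L$. The intertwiners from $\Pi_\sigma$ to $\Pi_\tau$ are exactly the operators $1\otimes y$, where $y$ intertwines $\sigma$ with $\tau$.*

*Proof.* Such operators clearly intertwine. Conversely, let $Y$ be an intertwiner. The $\mathrm{Aut}(\mu)$-fixed vectors are the constant functions, so $Y(1\otimes\xi)=1\otimes y\xi$ for a bounded operator $y$.

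Let $\mu(B)=1/2$. Take a partial element with range $B$ and constant label $t$. Extend it to $g_k\in W$ by Lemma 1, using the labels $t^{\pm k}$. The function $\Pi_\sigma(g_k)(1\otimes\xi)$ equals $\lambda^{-1/2}\sigma(t)\xi$ on $B$. Outside $B$ it has pointwise norm $\lambda^{-k/2}\|\xi\|$, except on a set of measure at most $\lambda^{-k}$. These functions are bounded in $L^2$, so
$$\Pi_\sigma(g_k)(1\otimes\xi)\longrightarrow\lambda^{-1/2}\,1_B\otimes\sigma(t)\xi\quad\text{weakly}.$$
The same holds for $\tau$. Hence
$$Y(1_B\otimes\sigma(t)\xi)=1_B\otimes\tau(t)y\xi .$$

Adding these identities for $B$ and $X\setminus B$ gives $y\sigma(t)=\tau(t)y$. Therefore $Y(1_B\otimes\zeta)=1_B\otimes y\zeta$ for all $\zeta$. Indicators of sets of measure $1/2$ span a dense subspace of $L^2(X)$, so $Y=1\otimes y$.

By Lemma 1, each $l\in L$ is the label of some element of $W$ on a non-null set. It follows that $y\sigma(l)=\tau(l)y$. ∎

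## 3. Roelcke precompactness

The group $L$ is never Roelcke precompact, because $\Delta$ is unbounded. Nevertheless $W$ can be. A very large derivative occurs only on a small set, so it can be corrected on the right. A very small derivative occurs on a set with small image, so it can be corrected on the left.

**Proposition 3.** *Suppose $\Delta(L)=2^{\mathbb Z}$, and let $K=\ker\Delta$.*

(a) *If $K$ is Roelcke precompact, so is $W$.*

(b) *If in addition $\mathrm{UC}(K)=\mathrm{Hilb}(K)$, then $\mathrm{UC}(W)=\mathrm{Hilb}(W)$.*

(c) *If $K$ is amenable, then $W$ is extremely amenable.*

The measure-preserving analogues of (a) and (b) are due to Glasner [Gl] for trivial $K$, and to Ibarlucía [I1] for $L^0(X,K)\rtimes\mathrm{Aut}(\mu)$. Step 1 below follows Glasner's matching argument.

*Proof.* Choose $t$ with $\Delta(t)=2$. The subgroup $K$ is open in $L$.

Let $\alpha$ be a partition of $X$ into finitely many intervals, and write $x\sim y$ if $x$ and $y$ lie in the same interval. Let $V\subseteq K$ be a symmetric open identity neighbourhood, and let $0<\eta<1/5$. Call a partial element $(T,c)$ *good at $x$* if $Tx\sim x$ and $c(x)\in V$. A partial element preserves measure on the set where it is good. Hence the sets
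$$\mathcal U=\{g\in W:\ g\text{ is good on a set of measure}>1-5\eta\}$$
are symmetric. They form a neighbourhood base at $1$. Fix one of them.

Choose $N\geq1$ with $2^{-N}\le\eta$, and put
$$L_N=\bigcup_{|j|\le N}t^jK,\qquad V_0=\bigcap_{|j|\le N}t^{-j}Vt^j.$$
Assume $K$ is Roelcke precompact. It then has a finite partition of unity in $\mathrm{UC}(K)$ such that $l'\in V_0lV_0$ whenever one of the functions is positive at both $l$ and $l'$. Translate these functions to each coset $t^jK\subseteq L_N$ and extend them by zero. We obtain nonnegative functions $f_1,\dots,f_r$ on $L$ with
$$\sum_k f_k=1_{L_N},\qquad f_k(l)f_k(l')>0\ \Longrightarrow\ l'\in VlV .$$
For $A,B\in\alpha$ and $g=(T,c)$, define
$$m_{ABk}(g)=\int_{A\cap T^{-1}B}f_k(c(x))\,dx .$$

**Claim.** *If $\sum_{A,B,k}|m_{ABk}(g)-m_{ABk}(h)|<2^{-N}\eta$, then $h\in\mathcal Ug\,\mathcal U$.*

Write $g=(T,c)$ and $h=(S,d)$.

*Step 1: moderate derivatives.* We can partition $c^{-1}(L_N)$ into sets
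$$E_{ABk}\subseteq A\cap T^{-1}B\cap\{f_k\circ c>0\},\qquad \mu(E_{ABk})=m_{ABk}(g).$$
To do so, first split according to $A$, $B$ and the set $\{k:f_k(c(x))>0\}$. Then cut each resulting piece $D$ into parts of measures $\int_Df_k\circ c$.

Define $F_{ABk}$ in the same way for $h$. Match as much as possible of each $E_{ABk}$ with $F_{ABk}$. This gives a measure-preserving bijection $\varphi:E_0\to F_0$ such that
$$\varphi x\sim x,\qquad S\varphi x\sim Tx,\qquad d(\varphi x)\in Vc(x)V.$$
The sets $E_0$ and $F_0$ miss less than $2^{-N}\eta$ of $c^{-1}(L_N)$ and $d^{-1}(L_N)$, respectively.

For $x\in E_0$, the set of $a\in V$ with $d(\varphi x)\,a\,c(x)^{-1}\in V$ is nonempty and open. Let $a(x)$ be its first member in a fixed dense sequence of $V$. Then $v_0=(\varphi,a)$ is a partial element. It is good throughout $E_0$, and $hv_0g^{-1}:TE_0\to SF_0$ is good throughout $TE_0$. In particular, for each $A\in\alpha$,
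$$\mu(A\cap E_0)=\mu(A\cap F_0),\qquad \mu(A\cap TE_0)=\mu(A\cap SF_0). \tag{3}$$

*Step 2: extreme derivatives.* Let $E^-=\{T'<2^{-N}\}$ and $E^+=\{T'>2^N\}$, and define $F^\pm$ similarly using $S$. We have $\mu(E^+)\le\eta$ and $\mu(TE^-)\le\eta$. The set $c^{-1}(L_N)\setminus E_0$ and its image under $T$ also have measure at most $\eta$. The same estimates hold for $h$. Therefore each of
$$E_0\cup E^-,\qquad F_0\cup F^-,\qquad TE_0\cup TE^+,\qquad SF_0\cup SF^+$$
has measure at least $1-2\eta$.

Inside each interval of $\alpha$, match as much as possible of $E^-$ with $F^-$ by a plain partial element. We obtain an everywhere good $v_1:E_1\to F_1$, with $E_1\subseteq E^-$ and $F_1\subseteq F^-$. By (3),
$$\mu(E_0\cup E_1)=\sum_{A\in\alpha}\min\{\mu(A\cap(E_0\cup E^-)),\ \mu(A\cap(F_0\cup F^-))\}\ge1-4\eta .$$

In the same way, match $TE^+$ with $SF^+$. We obtain an everywhere good $u_2:TE_2\to SF_2$, with $E_2\subseteq E^+$, $F_2\subseteq F^+$ and $\mu(TE_0\cup TE_2)\ge1-4\eta$. Put $v_2=h^{-1}u_2g:E_2\to F_2$.

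*Step 3: gluing.* The partial elements $v_0,v_1,v_2$ have disjoint domains and disjoint ranges. Glue them, and remove from the domain a non-null set $Z$ with $\mu(Z),\mu(TZ)<\eta$. By Lemma 1, the result extends to some $v\in W$.

The element $v$ is good on $(E_0\cup E_1)\setminus Z$. The element $u=hvg^{-1}$ is good on $T((E_0\cup E_2)\setminus Z)$. Thus $u,v\in\mathcal U$ and $h=ugv^{-1}$. This proves the claim.

(a) The finitely many functions $m_{ABk}$ are bounded. By the claim, finitely many sets $\mathcal Ug\,\mathcal U$ cover $W$.

(b) Suppose $f_k$ is supported on $t^jK$. A matrix coefficient of the open subgroup $K$, extended by zero, is a coefficient of the induced representation of $L$. So $f_k$ is a uniform limit of coefficients $f$ of $L$ that vanish outside $t^jK$. For such $f$, formula (2) shows that
$$(T,c)\mapsto\int_{A\cap T^{-1}B}f\circ c$$
is $2^{-j/2}$ times a matrix coefficient of $W$. Hence $m_{ABk}\in\mathrm{Hilb}(W)$.

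By the claim, every function in $\mathrm{UC}(W)$ is uniformly continuous for the uniformity defined by $\mathrm{Hilb}(W)$. It therefore extends continuously to the Gelfand spectrum of $\mathrm{Hilb}(W)$, and so belongs to that algebra.

(c) We have $W\cong L^0(X,K)\rtimes\Gamma$, where $\Gamma=\{T\in\mathrm{Aut}^*(\mu):T'\in2^{\mathbb Z}\}$ is embedded by $T\mapsto(T,t^{\log_2T'})$. Pestov and Schneider [PS] proved that $L^0(X,K)$ is extremely amenable whenever $K$ is amenable. Extreme amenability is preserved by extensions, so it remains to treat $\Gamma$.

Let $\mathcal R$ be the equivalence relation on $X$ induced by the maps $x\mapsto2^jx+b$, with $j\in\mathbb Z$ and $b\in\mathbb Z[1/2]$. It is ergodic, and it is amenable because these maps form a solvable group. By Giordano and Pestov [GP], the full group $[\mathcal R]$ of such a relation is extremely amenable in the uniform topology. It maps continuously into $\Gamma$, so it suffices to show that it is dense.

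Let $T\in\Gamma$. For $j\in\mathbb Z$ and $B\in\alpha$, put $C=\{T'=2^j\}\cap T^{-1}B$. The subsets $2^jC$ and $TC$ of $\mathbb R$ have equal measure. Dyadic translations act ergodically on $\mathbb R$, so by exhaustion these sets are countably equidecomposable by dyadic translations. Gluing the resulting maps $C\to TC$ gives $T_1\in[\mathcal R]$ with $T_1'=T'$ and $T_1x\sim Tx$ almost everywhere. Since $\alpha$ is arbitrarily fine, $[\mathcal R]$ is dense. ∎

## 4. Proof of Theorem A

Fix an irrational $\theta$ and put $\omega=e^{2\pi i\theta}$. Define
$$L_1=\mathbb T\times\mathbb Z,\qquad \Delta_1(z,n)=2^n,\qquad G_1=W(L_1,\Delta_1).$$
The automorphism $\beta(z,n)=(\omega^nz,n)$ of $L_1$ preserves $\Delta_1$. It therefore induces a topological automorphism $\beta(T,c)=(T,\beta\circ c)$ of $G_1$. Define
$$L_2=G_1\rtimes_\beta\mathbb Z,\qquad \Delta_2(g,m)=2^m,\qquad G=W(L_2,\Delta_2).$$

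**Proof of part 1.** The kernel of $\Delta_1$ is $\mathbb T$, and the kernel of $\Delta_2$ is $G_1$. Two applications of Proposition 3 show that $G$ is Roelcke precompact and extremely amenable, and that $\mathrm{UC}(G)=\mathrm{Hilb}(G)$. By Ben Yaacov and Tsankov [BT], a Roelcke precompact Polish group with $\mathrm{UC}=\mathrm{WAP}$ is totally minimal.

**Representations from the rotation algebra.** A representation of the irrational rotation algebra $A_\theta$ is a pair of unitaries $u,v$ on a Hilbert space $\mathcal E$ with $vuv^*=\omega u$. Given such a pair, define a representation of $L_1$ by $\sigma_u(z,n)=zu^n$. Then $v\sigma_u(l)v^*=\sigma_u(\beta l)$, and so
$$(1\otimes v)\,\Pi_{\sigma_u}(g)\,(1\otimes v)^*=\Pi_{\sigma_u}(\beta g)\qquad(g\in G_1).$$
Hence $\rho_{u,v}(g,m)=\Pi_{\sigma_u}(g)(1\otimes v^m)$ is a representation of $L_2$. Put
$$\pi_{u,v}=\Pi_{\rho_{u,v}},$$
a representation of $G$ on $L^2(X)\otimes L^2(X)\otimes\mathcal E$. Applying Lemma 2 first to $L_2$ and then to $L_1$ gives
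$$\mathrm{Hom}_G(\pi_{u,v},\pi_{u',v'})=\{1\otimes1\otimes y:\ yu=u'y,\ yv=v'y\}. \tag{4}$$
Thus the representation category of $A_\theta$ embeds fully and faithfully into that of $G$.

**Proof of part 2.** Take for $(u,v)$ the GNS representation of the trace of $A_\theta$. By (4), the commutant $\pi_{u,v}(G)'$ is the hyperfinite $\mathrm{II}_1$ factor. So $G$ is not of type I.

For the full statement we use Maréchal's refinement of Glimm's theorem [Ma], together with the equivalence of injectivity and hyperfiniteness [Co, EW]. These say that every properly infinite injective von Neumann algebra with separable predual is generated by a representation of any given separable C\*-algebra that is not of type I.

Let $\mathcal N$ be injective with separable predual, in standard form on $H$. Then $\mathcal M=\mathcal N'\,\bar\otimes\,B(\ell^2)$ is injective and properly infinite. So it is generated by a pair $(u,v)$ as above. On $\mathcal E=H\otimes\ell^2$, the commutant of this pair is $\mathcal N\otimes1$. By (4), $\pi_{u,v}(G)'\cong\mathcal N$.

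Conversely, let $\pi$ be a representation of $G$ on $H$. Consider the closed convex hull of $\{\mathrm{Ad}\,\pi(g):g\in G\}$ in the maps $B(H)\to B(H)$, for pointwise weak operator convergence. It is compact, and $G$ acts on it continuously by composition on the left. By part 1 there is a fixed point. This is a norm-one projection of $B(H)$ onto $\pi(G)'$, so $\pi(G)'$ is injective.

**Proof of part 3.** Kerr, Li and Pichot [KLP] proved that the irreducible representations of a separable C\*-algebra not of type I are not classifiable by countable structures. For each $g$, the operator $\pi_{u,v}(g)$ depends strongly continuously on $(u,v)$, by dominated convergence. So $(u,v)\mapsto\pi_{u,v}$ is Borel. By (4) it preserves irreducibility, and it both preserves and reflects unitary equivalence. It is therefore a Borel reduction of the classification problem for $A_\theta$ to that for $G$. ∎

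I do not know whether a non-amenable Roelcke precompact group can generate a non-injective von Neumann algebra.

## 5. Proof of Theorem B

We return to a general $W=W(L,\Delta)$. As in Olshanski's semigroup method (see [Ne]), we study projections onto fixed vectors of subgroups.

### 5.1. Decomposition by degree

Let $\pi$ be a representation of $W$ on $H$. Let $q_C$ be the projection onto the $W_C$-fixed vectors, and put $p_C=1-q_C$. For $g=(T,c)$ we have $\pi(g)q_C\pi(g)^{-1}=q_{TC}$. Every intertwiner of representations also intertwines these projections.

**Lemma 4.** *We have $q_C\to1$ strongly as $\mu(C)\to0$. Moreover, $q_Cq_D=q_{C\cup D}$ for all $C,D$.*

*Proof.* The vector $q_C\xi$ lies in the closed convex hull of $\pi(W_C)\xi$. So the first assertion follows from (1).

Suppose $C,D$ are disjoint and non-null, and put $E=C\cup D$. The groups $W_C$ and $W_D$ commute, so $q_Cq_D$ is the projection onto their common fixed vectors. Let $\xi$ be such a vector and let $g=(T,c)\in W_E$. We must show that $g$ fixes $\xi$.

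Choose $Z\subseteq Z'\subseteq E$, with $Z'$ small and with $Z\cap C$, $Z\cap D$ and $Z'\setminus Z$ non-null. By Lemma 1, the restriction of $g$ to $E\setminus(Z'\cup T^{-1}Z')$ extends to some $h\in W_{E\setminus Z}$. Lemma 1 also gives $a_k\in W_CW_D$ mapping $E\setminus Z$ onto sets whose measures tend to zero. By (1),
$$\|\pi(h)\xi-\xi\|=\|\pi(a_kha_k^{-1})\xi-\xi\|\to0 .$$
So $h$ fixes $\xi$. As $\mu(Z')\to0$ we have $h\to g$, so $g$ fixes $\xi$.

The general case follows by splitting $C\cup D$ into $C\setminus D$, $C\cap D$ and $D\setminus C$. ∎

For a finite measurable partition $\alpha$ of $X$, let $N_\alpha=\sum_{A\in\alpha}p_A$. By Lemma 4 these operators commute, have integer spectrum, and increase under refinement. The projections
$$Q_n=\inf_\alpha 1_{[0,n]}(N_\alpha)$$
commute with $\pi(W)$.

We claim that $Q_n\uparrow1$. Fix a unit vector $\xi$ and $\varepsilon>0$. Form a random set $C$ by including each atom of $\alpha$ independently with probability $r\in(0,1)$. Then
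$$\mathbb E\,\mu(C)=r,\qquad \mathbb E\,q_C=\prod_{A\in\alpha}(1-rp_A)=(1-r)^{N_\alpha}.$$
By Lemma 4 and Markov's inequality, we can choose $r$, independently of $\alpha$, so that $\mathbb E\langle q_C\xi,\xi\rangle\ge1-\varepsilon$. It follows that
$$\langle1_{[0,n]}(N_\alpha)\xi,\xi\rangle\ge1-\varepsilon-(1-r)^n$$
for all $\alpha$ and $n$. This proves the claim.

Thus $\pi$ is the direct sum of its restrictions to the spaces $(Q_n-Q_{n-1})H$, where $Q_{-1}=0$. Intertwiners respect this decomposition. Say that $\pi$ has *degree $n$* if $Q_n-Q_{n-1}=1$. Representations of degree zero are trivial.

Suppose $\pi$ has degree $n\ge1$. For disjoint sets $A_1,\dots,A_n$, put
$$P(A_1,\dots,A_n)=p_{A_1}\cdots p_{A_n}.$$
These projections have the following properties.

* **(P1)** Their ranges span a dense subspace of $H$.
* **(P2)** $P$ is additive in each variable, and $P(A_1,\dots,A_n)\le q_{X\setminus\bigcup A_i}$.
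* **(P3)** If $g$ and $h$ agree on $\bigcup A_i$, then $\pi(g)P(A_1,\dots,A_n)=\pi(h)P(A_1,\dots,A_n)$.
* **(P4)** $P(A_1,\dots,A_n)P(B_1,\dots,B_n)=\sum_{s\in S_n}P(A_1\cap B_{s(1)},\dots,A_n\cap B_{s(n)})$.

Property (P1) holds because $Q_{n-1}=0$. Since $Q_n=1$, any product of $n+1$ projections $p_A$ over disjoint sets vanishes. Together with $p_{C\cup D}=p_C+p_D-p_Cp_D$, this gives (P2), and (P3) follows.

For (P4), use additivity to split each $A_i$ along $B_1,\dots,B_n$ and the complement of their union. A resulting term that uses every $B_j$ is dominated by $P(B_1,\dots,B_n)$. A term that omits some $B_j$ is dominated by $q_{B_j}$, so it is orthogonal to $P(B_1,\dots,B_n)$.

We also need these projections for $\Pi_\sigma$, where $\sigma$ is a representation of $L\wr S_n$. There, $q_C$ is multiplication by the indicator of $(X\setminus C)^n$. Indeed, functions supported on this set are $W_C$-fixed. Conversely, if $f$ is $W_C$-fixed, each one-dimensional marginal of $\|f(x)\|^2dx$ is finite, absolutely continuous and $W_C$-invariant. By Lemma 1, $W_C$ moves either half of $C$ onto sets of arbitrarily small measure. So the marginals vanish on $C$.

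Consequently $N_\alpha$ multiplies by the number of atoms of $\alpha$ meeting $\{x_1,\dots,x_n\}$, and $\Pi_\sigma$ has degree $n$.

### 5.2. Degree one

**Lemma 5.** *Every representation $\pi$ of degree one is equivalent to $\Pi_\sigma$ for a representation $\sigma$ of $L$.*

*Proof. Step 1: the Hilbert space.* By (P1), (P2) and Lemma 4, the map $C\mapsto p_C$ is an absolutely continuous projection-valued measure. Let $\mathcal E$ be the space of $\mathrm{Aut}(\mu)$-fixed vectors. For $\xi,\zeta\in\mathcal E$, the measure $C\mapsto\langle p_C\xi,\zeta\rangle$ is $\mathrm{Aut}(\mu)$-invariant, so it equals $\mu(C)\langle\xi,\zeta\rangle$. Therefore $1_C\otimes\xi\mapsto p_C\xi$ defines an isometry $L^2(X,\mathcal E)\to H$. We show that it is onto.

Partition $X$ into $m$ equal intervals, and let $D_m\le\mathrm{Aut}(\mu)$ be the subgroup preserving each interval. Every identity neighbourhood contains $D_m$ for large $m$. Hence the vectors fixed by some $D_m$ are dense in $H$.

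Let $\zeta$ be fixed by $D_m$, let $A$ be one of the intervals, and let $R$ be rotation by $1/m$. The vector
$$\xi=\sum_{j=0}^{m-1}\pi(R^j)p_A\zeta$$
is fixed by $R$ and $D_m$, and $p_A\xi=p_A\zeta$.

Let $T\in\mathrm{Aut}(\mu)$. On each set $C=B\cap T^{-1}B'$, with $B,B'$ intervals of the partition, $T$ agrees with an element of $\langle R\rangle D_m$. By (P3), $\pi(T)p_C\xi=p_{TC}\xi$. Summing over these sets gives $\pi(T)\xi=\xi$. So $\xi\in\mathcal E$, and $p_A\zeta$ lies in the range of the isometry. Summing over $A$ shows that $\zeta$ does too. This proves surjectivity.

*Step 2: the cocycle.* We now have $H=L^2(X,\mathcal E)$, with $p_C$ acting as multiplication by $1_C$. Let $(U_Tf)(Tx)=T'(x)^{-1/2}f(x)$. For $g=(T,c)$, the unitary $U_T^{-1}\pi(g)$ commutes with all $p_C$. It is therefore multiplication by a measurable map $M_g:X\to U(\mathcal E)$, and
$$M_{hg}(x)=M_h(Tx)M_g(x).$$
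By construction, $M_g=1$ for plain $g$. By (P3), $M_g=M_h$ almost everywhere on any set where $g$ and $h$ agree.

Suppose $g$ has constant label $l$ on $A$, and $h$ has constant label $l$ on $B$, where $\mu(A)=\mu(B)>0$. If $R\in\mathrm{Aut}(\mu)$ maps $A$ onto $B$, then $hR$ agrees on $A$ with $R_1g$ for some plain $R_1$. Hence
$$M_h(Rx)=M_g(x)\quad\text{for almost every }x\in A.$$
Taking $h=g$, $B=A$ and $R$ ergodic on $A$ shows that $M_g$ is constant on $A$. The general identity, applied to subsets of equal measure, shows that this constant depends only on $l$. Call it $\sigma(l)$.

The cocycle identity and Lemma 1 show that $\sigma$ is a homomorphism. Also, $M_g=\sigma\circ c$ whenever $c$ has finite range.

*Step 3: continuity of $\sigma$.* Let $l_k\to1$, and choose $\varepsilon_k\to0$ with $\varepsilon_k>|\Delta(l_k)-1|$. For large $k$, Lemma 1 gives $g_k\in W$ that equals $x\mapsto\Delta(l_k)x$ with label $l_k$ on $[0,\frac12)$, and equals the identity on $[\frac12+\varepsilon_k,1)$. Then $g_k\to1$, so $M_{g_k}\to1$ strongly. Hence $\sigma(l_k)\to1$ strongly.

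*Step 4: density.* It remains to show that elements with finitely many labels are dense in $W$. Let $(T,c)\in W$ and $0<\varepsilon<1$. Choose finitely many disjoint non-null sets $C_k$ covering all but $\varepsilon$ of $X$, and elements $l_k\in L$, such that:

* $TC_k$ has diameter less than $\varepsilon$;
* on $C_k$, the label $c$ is within $\varepsilon$ of $l_k$ in a fixed compatible metric;
* on $C_k$, we have $(1-\varepsilon)\Delta(l_k)<T'$.

Map a subset of $C_k$ of measure $(1-\varepsilon)\mu(C_k)$ onto a proper subset of $TC_k$, with constant label $l_k$. Glue these maps and extend by Lemma 1. The result has finitely many labels, and it is within $\varepsilon$ of $(T,c)$ outside a set of measure at most $2\varepsilon$.

Thus the continuous representations $\pi$ and $\Pi_\sigma$ agree on a dense set, and so they are equal. ∎

### 5.3. Arbitrary degree

Let $\pi$ have degree $n\ge1$. Partition $X$ into equal intervals $I_1,\dots,I_n$, and put $P=P(I_1,\dots,I_n)$ and $H^0=PH$.

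For $s\in S_n$, let $r_s$ be the plain element translating each $I_i$ onto $I_{s(i)}$. Let $W^0$ be the subgroup generated by the $r_s$ and the groups $W_{I_i}$. It leaves $H^0$ invariant. Identifying each $I_i$ affinely with $X$ gives $W_{I_i}\cong W$ and $W^0\cong W^n\rtimes S_n$.

*The action of $W^0$.* By (P2), each $W_{I_i}$ acts on $H^0$ with degree one. Lemma 5, applied to $W_{I_1}$, gives $H^0=L^2(X)\otimes\mathcal E_1$ with a representation of $L$ on $\mathcal E_1$. By Lemma 2, the other groups $W_{I_i}$ act on $\mathcal E_1$ alone and commute with this representation. Their actions on $\mathcal E_1$ still have degree one.

Iterating, we obtain $H^0=L^2(X^n,\mathcal E)$ and a representation $\sigma$ of $L^n$ on $\mathcal E$, such that $W^n$ acts by
$$((g_1,\dots,g_n)f)(T_1x_1,\dots,T_nx_n)=\prod_iT_i'(x_i)^{-1/2}\,\sigma(c_1(x_1),\dots,c_n(x_n))f(x). \tag{5}$$
Repeated use of Lemma 2 also shows that every intertwiner between two representations of the form (5) is $1\otimes y$, where $y$ intertwines the representations of $L^n$.

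Put $(R_sf)(x)=f(s^{-1}\cdot x)$. On $H^0$, the operator $R_s^{-1}\pi(r_s)$ intertwines (5) for $\sigma$ with (5) for $l\mapsto\sigma(s\cdot l)$. Hence
$$\pi(r_s)|_{H^0}=R_s\otimes\sigma(s) \tag{6}$$
for unitaries $\sigma(s)$ that extend $\sigma$ to a representation of $L\wr S_n$.

For $\Pi_\sigma$, restriction to $I_1\times\dots\times I_n$ identifies the corresponding subspace $H_\sigma^0$ with $L^2(X^n,\mathcal E)$, up to a normalizing constant. The action of $W^0$ there is again given by (5) and (6). So there is a $W^0$-equivariant unitary $J:H^0\to H^0_\sigma$. It intertwines $p_C$ for $C\subseteq I_i$, and hence it intertwines $P(A_1,\dots,A_n)$ whenever $A_i\subseteq I_i$ for all $i$.

*Recovering the action of $W$.* For $g=(T,c)\in W$, property (P4) gives
$$P\pi(g)P=\sum_{s\in S_n}\pi(g)\,P(I_1\cap T^{-1}I_{s(1)},\dots,I_n\cap T^{-1}I_{s(n)}).$$
Discard the terms involving a null set. In the others, cut every set into two halves and expand by (P2). For each resulting tuple $(A_1,\dots,A_n)$, Lemma 1 shows that $r_s^{-1}g$ agrees on $A_i$ with an element of $W_{I_i}$. So $g$ agrees on $\bigcup A_i$ with an element of $W^0$.

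By (P3), the operator $P\pi(g)P$ is therefore a finite sum of terms $\pi(w)P(A_1,\dots,A_n)$, with $w\in W^0$ and $A_i\subseteq I_i$. The data in this sum depend on $g$ and not on $\pi$. Consequently
$$\langle\pi(g)\xi,\zeta\rangle=\langle\Pi_\sigma(g)J\xi,J\zeta\rangle\qquad(g\in W,\ \xi,\zeta\in H^0). \tag{7}$$

The subspace $H^0$ is cyclic. Indeed, by (P1) and (P2), $H$ is spanned by the ranges of those $P(A_1,\dots,A_n)$ for which $\bigcup A_i$ has non-null complement. Lemma 1 gives an element of $W$ carrying each $A_i$ into $I_i$, and this element carries the range into $H^0$. The same argument applies to $H_\sigma^0$. By (7), $J$ extends to a unitary equivalence $\pi\cong\Pi_\sigma$.

*Intertwiners.* Let $Y$ intertwine $\Pi_\sigma$ with $\Pi_\tau$, both of degree $n$. It restricts to a $W^0$-intertwiner $H^0_\sigma\to H^0_\tau$. By (5) and (6), this restriction is $1\otimes y$, where $y$ intertwines the representations of $L\wr S_n$. The pointwise action of $y$ is a $W$-intertwiner that agrees with $Y$ on a cyclic subspace. Hence it equals $Y$. This completes the proof of Theorem B. ∎

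## 6. Factors of Hilbert-representable systems

**Proposition 6.** *Let $\pi$ be a nonzero representation of a topological group $G$. Suppose that the weak operator closure $\Sigma$ of $\pi(G)$ contains every scalar $t\in[0,1]$. Let $G$ act on $\Sigma$ by left multiplication. Form $Y$ by collapsing*
$$I=\{s\in\Sigma:\|s\|\le1/2\}$$
*to a point. Then $\Sigma$ is Hilbert-representable, and $Y$ is a nontrivial metrizable factor of $\Sigma$. Every weakly continuous equivariant map from $Y$ to a representation of $G$ is constant.*

*Proof.* If $(e_k)$ is an orthonormal basis, then $s\mapsto(2^{-k}se_k)_k$ embeds $\Sigma$ equivariantly into a multiple of $\pi$. The set $I$ is a closed two-sided ideal containing $0$ but not $1$. So $Y$ is a nontrivial compact metrizable $G$-space.

Let $\rho$ be a representation of $G$ on $H'$, and let $\Phi:\Sigma\to H'$ be weakly continuous, equivariant and constant on $I$. After subtracting the invariant vector $\Phi(0)$, we may assume that $\Phi$ vanishes on $I$.

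Fix $t\in[0,1]$ and choose $g_i$ with $\pi(g_i)\to t$ weakly. Taking adjoints gives $\pi(g_i^{-1})\to t$. For $s,s'\in\Sigma$, it follows that
$$\langle\Phi(ts),\Phi(s')\rangle=\lim_i\langle\rho(g_i)\Phi(s),\Phi(s')\rangle=\lim_i\langle\Phi(s),\rho(g_i^{-1})\Phi(s')\rangle=\langle\Phi(s),\Phi(ts')\rangle .$$
Taking $s'=ts$ gives
$$\|\Phi(ts)\|^2=\langle\Phi(s),\Phi(t^2s)\rangle .$$
Thus $\Phi(t^2s)=0$ implies $\Phi(ts)=0$.

Starting from $\Phi(s/2)=0$, we obtain $\Phi(2^{-1/2^k}s)=0$ for every $k$. Letting $k\to\infty$ gives $\Phi(s)=0$. ∎

**Proof of Theorem C.** For $\mathrm{Aut}(\mu)$, take the Koopman representation on the functions of mean zero. The weak closure of $\mathrm{Aut}(\mu)$ on $L^2(\mu)$ is the semigroup of Markov operators (see [Gl]), and restriction identifies this semigroup with $\Sigma$. The Markov operator $f\mapsto tf+(1-t)\int f$ restricts to the scalar $t$. So Proposition 6 applies.

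For $\mathbb Z$, take a Cantor set in $\mathbb T$ that is a Kronecker set [Ru, Theorem 5.2.2]. This means that every continuous unimodular function on it is a uniform limit of characters $z^n$. Let $\nu$ be an atomless probability measure on this set, and let $U$ be multiplication by $z$ on $L^2(\nu)$.

Choose clopen sets $C_k$ with $1_{C_k}\to1/2$ weak\* in $L^\infty(\nu)$. For $t\in[0,1]$, the continuous unimodular functions
$$t+i\sqrt{1-t^2}\,(2\cdot1_{C_k}-1)$$
converge weak\* to $t$. Hence $t$ lies in the weak closure of the powers of $U$, and Proposition 6 applies.

The image of $1$ in $Y$ has dense orbit. Each $t<1$ is a limit of powers $U^{n_k}$ with $|n_k|\to\infty$, and by taking adjoints we may assume $n_k\to+\infty$. Letting $t\to1$ shows that this point is recurrent. ∎

Since $I$ is an ideal, $Y$ is also a compact semitopological semigroup. If it embedded into the contractions of a Hilbert space, evaluation at a suitable vector would give a nonconstant equivariant map, contradicting Proposition 6. This answers the question in [SS].

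Finally, [GW, Problem 8.1] asks whether every metrizable recurrent-transitive Hilbert system is:

(a) Hilbert-representable;

(b) a group-factor of a Hilbert-representable system;

(c) an almost one-to-one factor of a Hilbert-representable system.

Theorem C refutes (a). The next lemma decides the other two.

**Lemma 7.** *Let $Z$ be a Hilbert-representable compact $G$-space, and let a compact group $C$ act continuously on $Z$, commuting with $G$. Then $Z/C$ is Hilbert-representable.*

*Proof.* Let $\iota:Z\to H$ be an equivariant embedding, and put $j(z)=\iota(z)\oplus\overline{\iota(z)}\in H\oplus\overline H$. Weakly compact sets are bounded, so after rescaling we may assume $\|j(z)\|\le1/2$. Using Haar measure on $C$, define
$$\Psi(z)=\bigoplus_{n\ge0}\int_C j(kz)^{\otimes n}\,dk\ \in\ \bigoplus_{n\ge0}(H\oplus\overline H)^{\otimes n}.$$
This map is bounded, $G$-equivariant and $C$-invariant. Testing against elementary tensors shows that it is weakly continuous.

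Let $\nu_z$ be the image of Haar measure under $k\mapsto kz$. The vector $\Psi(z)$ determines the $\nu_z$-integral of every polynomial in the coordinates of $\iota$ and their conjugates. By the Stone–Weierstrass theorem it determines $\nu_z$, and hence its support $Cz$. So $\Psi$ induces an embedding of $Z/C$. ∎

By Lemma 7, conditions (a) and (b) are equivalent, so (b) also fails. Glasner and Weiss proved that every metrizable recurrent-transitive Hilbert system has an almost one-to-one extension that is a compact group-factor of a Hilbert-representable system [GW, Theorem 3.1]. By Lemma 7 that extension is itself Hilbert-representable. Hence (c) always holds.
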